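# Stable Models of Distributed Datalog Programs: One per Trace, up to Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameloot, Van den Bussche, Marczak, Alvaro and Hellerstein translated Dedalus programs with stratifiable deductive rules into Datalog with negation, so that the stable models project onto the traces of fair runs. One trace can have uncountably many of these models. We give a translation of all Dedalus programs, stratifiable or not, in which each trace has exactly one stable model up to symmetries of the input. The symmetries are unavoidable. On inputs with $n$ values our translation has at most $n!$ models per trace, and for a certain two-rule program every correct translation has $(n!)^{1-o(1)}$ models for some trace. We also show that every possible output is produced by a periodic run of doubly exponential size. Hence the output problem, which was expected to be undecidable, is decidable. Possible output, certain output and consistency on a given input are EXPSPACE-complete in data complexity.

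**Keywords:** Dedalus, Datalog, stable model semantics, asynchronous communication, fairness, decidability

## 1 Introduction

In declarative networking, the nodes of a distributed system are programmed with logical rules, and the transport of messages is left to a runtime system (Loo et al. 2009). The language Dedalus (Alvaro et al. 2009) has three kinds of rules for this purpose. Deductive rules compute within a step of a node, inductive rules pass facts to its next step, and asynchronous rules send facts that arrive after an unknown delay.

Ameloot et al. (2016) gave Dedalus a declarative semantics. They transform a program $\mathcal P$ into a Datalog program with negation, $\mathit{pure}(\mathcal P)$, that receives the natural numbers as timestamps. Their main theorem assumes that the deductive rules of $\mathcal P$ are stratifiable. It says that the stable models of $\mathit{pure}(\mathcal P)$, with the auxiliary relations removed, are precisely the traces of the fair runs of $\mathcal P$. A trace records which facts each node holds at each of its steps. We strengthen this theorem.

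**Exact semantics.** We first remove the stratification assumption, a possibility raised by Ameloot et al. For every program, the stable models of $\mathit{pure}(\mathcal P)$ are in bijection with the fair runs taken up to interleaving.

Such models still contain arrival times that the trace does not determine, so one behavior can have uncountably many models. Our main result, Theorem 5.1, adds finitely many rules that leave one model per trace, up to symmetries of the input. The difficulty is to select arrival times from the trace alone, because a limit of legal arrival times need not be legal. We replace arrival times by certificates that range over a compact space.

**Optimality.** One would like a plain bijection between models and traces. We obtain it on inputs without symmetries, for instance when nodes and data values are natural numbers. Theorem 5.2 shows that no transformation achieves it on all inputs, and that our worst-case number of models per trace has the optimal exponent.

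**Finite representation.** Ameloot et al. ask whether the eventual output of a consistent program on a given input is decidable. They expect a negative answer, since buffers can hold unboundedly many copies of a message. They also ask about finite representations of stable models. We show that periodic runs realize all possible outputs (Theorem 7.1), and we determine the complexity of the resulting decision problems (Theorem 7.2).

**Outline.** Section 2 reviews related work and Section 3 fixes notation. Section 4 recalls the model-based semantics. Section 5 states the main result and relates models to runs without stratification. Section 6 proves uniqueness and the lower bound. Section 7 treats finite representations, and Section 8 concludes.

## 2 Related Work

The closest work is that of Ameloot et al. (2016). We use their transformation $\mathit{pure}(\mathcal P)$ unchanged, including the choice construction that they take from Saccà and Zaniolo (1990). Lemma 3.1 and the treatment of causality and finiteness in Section 5 follow their arguments. Lobo et al. (2012) give an answer set semantics to a related language. Ma et al. (2013) connect answer sets to traces for bounded buffers and a fixed range of timestamps.

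Marek, Nerode and Remmel (1994) show that the stable models of finite predicate logic programs correspond to the branches of recursive trees. Some programs have stable models but no hyperarithmetical one, so a definable choice of a stable model cannot be taken for granted. Our choice uses the classical fact that the leftmost branch of an effectively bounded tree is arithmetical in the tree. We verify it by stratified rules, whose connection with arithmetic is due to Apt and Blair (1990).

Unique witnesses on unordered structures are studied under the name of implicit definability (Kolaitis 1990; Dawar, Hella and Kolaitis 1995). Our lower bound starts from the observation, familiar in that area, that a unique witness inherits the symmetries of the input. Its quantitative form uses a theorem of Kempe, Pyber and Shalev (2007).

Marczak et al. (2012) define the output of a Dedalus program by its ultimate facts, and prove that confluence over all inputs is undecidable. Our decision problems concern one given input. Calvanese et al. (2021) and Aiswarya et al. (2024) study convergence and reachability for communicating Datalog programs with external data, the latter by means of Petri nets. Ganty and Majumdar (2012) model pending messages by counters, and show that fair termination of asynchronous programs is as hard as Petri net reachability. Dedalus is easier, because a node cannot tell one copy of a message from several copies delivered together. This lets us use the technique of Rackoff (1978) and Habermehl (1997).

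## 3 Preliminaries

### 3.1 Datalog with Negation

The universe $\mathbf{dom}$ contains $\mathbb N$ and infinitely many other values. An *instance* is a possibly infinite set of facts over $\mathbf{dom}$. A $\mathrm{Datalog}^\neg$ *program* is a finite set of safe rules: every variable of a rule occurs in a positive body atom.

Let $P$ be a program and $M$ an instance. To form the *reduct* $P^M$, take the ground instances of rules of $P$ that have no negated atom in $M$, and delete their negated atoms. Let $P^M(I)$ be the least superset of $I$ closed under $P^M$. It is the union of the *stages* obtained by applying the rules repeatedly to $I$. We call $M$ a *stable model* of $P$ on $I$ if $M=P^M(I)$ (Gelfond and Lifschitz 1988), and write $\mathrm{SM}(P,I)$ for the set of these models. By safety, grounding over the active domain gives the same notion.

We use the following standard properties.

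- **(F1)** A fact outside $I$ belongs to $M\in\mathrm{SM}(P,I)$ if and only if it is the head of a ground rule whose body is true in $M$.
- **(F2)** A stratifiable program has exactly one stable model on each input, namely its output under the stratified semantics.
- **(F3)** If no head relation of $P_2$ occurs in $P_1$ or $I$, then $\mathrm{SM}(P_1\cup P_2,I)$ is the disjoint union of the sets $\mathrm{SM}(P_2,M)$ for $M\in\mathrm{SM}(P_1,I)$ (Lifschitz and Turner 1994).
- **(F4)** If $M\in\mathrm{SM}(P,I)$ and $I\subseteq I'\subseteq M$, then $M\in\mathrm{SM}(P,I')$. Indeed, $M=P^M(I)\subseteq P^M(I')\subseteq P^M(M)=M$.
- **(F5)** A permutation $\pi$ of $\mathbf{dom}$ that fixes the constants of $P$ maps $\mathrm{SM}(P,I)$ onto $\mathrm{SM}(P,\pi(I))$.

### 3.2 Networks and Steps

A *network* $\mathcal N$ is a finite nonempty set of values, called nodes. A *step* is a pair $e=(x,s)\in\mathcal N\times\mathbb N$, and $s$ is its *timestamp*. A *step graph* is a directed graph on the steps that contains all *local edges* $(x,s)\to(x,s+1)$.

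**Lemma 3.1.** *In an acyclic step graph with finite in-degrees, every step has finitely many ancestors. Moreover, the steps can be listed in a sequence indexed by $\mathbb N$ in which all edges point forward.*

*Proof.* If a step has infinitely many ancestors, König's lemma gives an infinite backward path. Some node $y$ occurs infinitely often on it. So the path meets some $(y,t)$ and afterwards some $(y,t')$ with $t\le t'$. The graph then has a nonempty path from $(y,t')$ to $(y,t)$, which local edges complete to a cycle. This is a contradiction.

For the sequence, start from any listing $e_0,e_1,\dots$ of the steps. In round $j$, take $e_j$ and its ancestors, omit those already output, and output the rest in their lexicographically least topological order. ∎

### 3.3 Arithmetical Relations

We identify finite objects built from natural numbers with their Gödel numbers. A relation between a set $Y\subseteq\mathbb N$ and some numbers is *arithmetical* if it is defined by a first-order formula over $(\mathbb N,+,\times)$ with a predicate for $Y$. The formula does not depend on $Y$.

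Arithmetical relations are closed under Boolean operations and number quantifiers. The input-output relation of an algorithm with oracles for arithmetical relations is again arithmetical. These closure properties are effective (Rogers 1967).

## 4 Model-Based Semantics

We recall the language and the final transformation of Ameloot et al. (2016), and then explain what remains to be improved.

### 4.1 User Language

A *Dedalus program* $\mathcal P$ is a finite set of safe rules of the following forms, where $B$ is a sequence of literals:

- *deductive*: $R(\bar u)\leftarrow B$;
- *inductive*: $R(\bar u)\bullet\leftarrow B$;
- *asynchronous*: $R(\bar u)\mid y\leftarrow B$, where the variable $y$ gives the addressee.

As in their paper, rules are constant-free and have at least one positive body atom. We do **not** require the deductive rules to be stratifiable.

The relations that occur in no head are the *edb* relations. An *input* $H$ assigns a finite instance $H(x)$ over these relations to each node $x$ of a network $\mathcal N$. The *input values* are the nodes and the values occurring in the instances $H(x)$.

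### 4.2 Causality-Finiteness Transformation

#### 4.2.1 Transformation

Every relation of $\mathcal P$ receives two extra arguments, a node and a timestamp. We write $B^{x,s}$ for $B$ with fresh variables $x,s$ added to all atoms. The deductive, inductive and asynchronous rules become, respectively,

$$
\begin{aligned}
R(x,s,\bar u)&\leftarrow B^{x,s}. &&(1)\\
R(x,t,\bar u)&\leftarrow B^{x,s},\ \mathsf{tsucc}(s,t). &&(2)\\
\mathsf{cand}_R(x,s,y,t,\bar u)&\leftarrow B^{x,s},\ \mathsf{all}(y),\ \mathsf{time}(t),\ \neg\mathsf{before}(y,t,x,s). &&(3)
\end{aligned}
$$

The program $\mathit{pure}(\mathcal P)$ consists of these rules and the following ones, where $R$ ranges over the head relations of asynchronous rules:

$$
\begin{aligned}
\mathsf{chosen}_R(x,s,y,t,\bar w)&\leftarrow \mathsf{cand}_R(x,s,y,t,\bar w),\ \neg\mathsf{other}_R(x,s,y,t,\bar w). &&(4)\\
\mathsf{other}_R(x,s,y,t,\bar w)&\leftarrow \mathsf{cand}_R(x,s,y,t,\bar w),\ \mathsf{chosen}_R(x,s,y,t',\bar w),\ t\ne t'. &&(5)\\
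R(y,t,\bar w)&\leftarrow \mathsf{chosen}_R(x,s,y,t,\bar w). &&(6)\\
\mathsf{before}(x,s,x,t)&\leftarrow \mathsf{all}(x),\ \mathsf{tsucc}(s,t). &&(7)\\
\mathsf{before}(x,s,y,t)&\leftarrow \mathsf{chosen}_R(x,s,y,t,\bar w). &&(8)\\
\mathsf{before}(x,s,y,t)&\leftarrow \mathsf{before}(x,s,z,u),\ \mathsf{before}(z,u,y,t). &&(9)\\
\mathsf{hasSender}(y,t,x,s)&\leftarrow \mathsf{chosen}_R(x,s,y,t,\bar w),\ \neg\mathsf{rcvInf}(y,t). &&(10)\\
\mathsf{isSmaller}(y,t,x,s)&\leftarrow \mathsf{hasSender}(y,t,x,s),\ \mathsf{hasSender}(y,t,x,s'),\ s<s'. &&(11)\\
\mathsf{hasMax}(y,t,x)&\leftarrow \mathsf{hasSender}(y,t,x,s),\ \neg\mathsf{isSmaller}(y,t,x,s). &&(12)\\
\mathsf{rcvInf}(y,t)&\leftarrow \mathsf{hasSender}(y,t,x,s),\ \neg\mathsf{hasMax}(y,t,x). &&(13)
\end{aligned}
$$

Rules (4)–(6) choose an arrival time and deliver the message. Rules (7)–(9) record causality. Rules (10)–(13) prevent infinitely many messages from arriving in one step.

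#### 4.2.2 Semantics

The instance $\mathit{decl}(H)$ contains $R(x,s,\bar a)$ for all $x\in\mathcal N$, $s\in\mathbb N$ and $R(\bar a)\in H(x)$. It also contains $\mathsf{all}(x)$ for $x\in\mathcal N$, the facts $\mathsf{time}(s)$ and $\mathsf{tsucc}(s,s+1)$ for $s\in\mathbb N$, and the relations $<$ and $\ne$ on $\mathbb N$.

A *model* of $\mathcal P$ on $H$ is a stable model of $\mathit{pure}(\mathcal P)$ on $\mathit{decl}(H)$. For any instance $M$, we write $\mathit{tr}(M)$ for its restriction to the extended relations of $\mathcal P$.

#### 4.2.3 Possible Improvement

Consider the single rule $A()\mid y\leftarrow\mathsf{contact}(y)$, on two nodes $x$ and $y$, with $H(x)=\{\mathsf{contact}(y)\}$ and $H(y)=\emptyset$. Node $x$ sends $A()$ at every step. Suppose that $y$ holds $A()$ at every step. Any finite-to-one surjection $\mathbb N\to\mathbb N$ can serve as the map from sending times to arrival times. So this one behavior has $2^{\aleph_0}$ models.

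Preferring early arrivals does not select one of them. Any finite number of messages may arrive at timestamp $0$, but not all messages may, so there is no lexicographically least choice.

## 5 Correctness

Call an input value a *name* if it is not a natural number. A *symmetry* of $H$ is a permutation of its names that, extended by the identity, maps $\mathit{decl}(H)$ onto itself. Runs and traces are defined in Section 5.1. Our main result is the following.

**Theorem 5.1.** *From any Dedalus program $\mathcal P$ one can construct a $\mathrm{Datalog}^\neg$ program $\mathit{exact}(\mathcal P)\supseteq\mathit{pure}(\mathcal P)$ with the following properties. For an input $H$, call the stable models of $\mathit{exact}(\mathcal P)$ on $\mathit{decl}(H)$ exact models. Then:*

*(i) the trace of each fair run of $\mathcal P$ on $H$ equals $\mathit{tr}(M)$ for some exact model $M$;*

*(ii) for each exact model $M$, the instance $\mathit{tr}(M)$ is the trace of a fair run of $\mathcal P$ on $H$;*

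*(iii) if $M$ and $M'$ are exact models with $\mathit{tr}(M)=\mathit{tr}(M')$, then exactly one symmetry of $H$ maps $M$ to $M'$.*

*In particular, a trace has at most $n!$ exact models if $H$ has $n$ names. If $H$ has no nontrivial symmetry, then $\mathit{tr}$ is a bijection from the exact models to the traces of fair runs.*

The theorem of Ameloot et al. consists of items (i) and (ii), for $\mathit{pure}(\mathcal P)$ and stratifiable deductive rules. Item (iii) cannot be strengthened to $M=M'$ by any transformation:

**Theorem 5.2.** *There is a Dedalus program $\mathcal P_*$ with two rules, neither deductive, for which the following holds. Let $C$ be any $\mathrm{Datalog}^\neg$ program whose stable models satisfy items (i) and (ii) for $\mathcal P_*$ on all inputs. Then, as $n\to\infty$, there are inputs with $n+1$ values on which $(n!)^{1-o(1)}$ or more stable models of $C$ have the same trace.*

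In this section we describe the models of $\mathit{pure}(\mathcal P)$ completely. Both theorems are then proved in Section 6.

### 5.1 Operational Semantics

#### 5.1.1 Transitions and Runs

Let $\mathit{deduc}$ be the set of deductive rules of $\mathcal P$. For an instance $J$, let $\mathit{ind}(J)$ be the set of facts produced by one application of the inductive rules to $J$. Let $\mathit{out}(J)$ be the set of pairs $(y,f)$ such that $y\in\mathcal N$ and an asynchronous rule applied to $J$ produces the fact $f$ with addressee $y$.

A *configuration* gives each node $x$ a state $\mathit{st}(x)$ and a buffer of tagged facts $(i,f)$. Initially $\mathit{st}(x)=H(x)$ and the buffers are empty. Transition number $i$ proceeds as follows.

1. Choose a node $x$ and a subset of its buffer. Remove this subset, and let $U$ be the set of its facts without their tags.
2. Choose $J\in\mathrm{SM}(\mathit{deduc},\mathit{st}(x)\cup U)$.
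3. Set $\mathit{st}(x)$ to $H(x)\cup\mathit{ind}(J)$. For each $(y,f)\in\mathit{out}(J)$, add $(i,f)$ to the buffer of $y$.

If no $J$ exists, the choice in item 1 yields no transition. For stratifiable deductive rules, (F2) shows that this is exactly the semantics of Ameloot et al.

A *run* is an infinite sequence of transitions from the initial configuration. It is *fair* if each node is chosen infinitely often and each buffered pair is eventually removed. In a fair run, we identify step $(x,s)$ with the transition of $x$ that is preceded by $s$ transitions of $x$. Let $D(x,s)$ be the instance $J$ chosen there. The *trace* is
$$\{R(x,s,\bar a)\mid R(\bar a)\in D(x,s)\}.$$
Every $D(x,s)$ is contained in the finite set $F$ of facts formed from relations of $\mathcal P$ and input values.

#### 5.1.2 Executions

Let $D$ assign an instance to every step. Put
$$S(x,0)=H(x),\qquad S(x,s+1)=H(x)\cup\mathit{ind}(D(x,s)).$$
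A *message* is a triple $(e,y,f)$ with $(y,f)\in\mathit{out}(D(e))$. An *arrival function* $\alpha$ maps each message to a timestamp, and we say that $(e,y,f)$ *arrives* at $(y,\alpha(e,y,f))$. Let $\mathit{in}(e)$ be the set of facts of the messages arriving at $e$. Let $\Gamma$ be the step graph with the local edges and, for each message, a *message edge* from its sending step to its arrival step.

The pair $(D,\alpha)$ is an *execution* if

- **(E1)** $D(e)\in\mathrm{SM}(\mathit{deduc},S(e)\cup\mathit{in}(e))$ for every step $e$; and
- **(E2)** $\Gamma$ is acyclic and has finite in-degrees.

**Lemma 5.3.** *The executions are precisely the pairs $(D,\alpha)$ that arise from fair runs.*

*Proof.* A fair run satisfies (E1) by definition. All edges of $\Gamma$ point forward in the run, which gives (E2).

Conversely, list the steps of an execution as $e_0,e_1,\dots$ by Lemma 3.1. In transition $i$, choose the node of $e_i$, deliver the messages arriving at $e_i$, and take $J=D(e_i)$. By induction, this node has state $S(e_i)$, and the buffers hold exactly the messages that were sent earlier and have not yet arrived. The required messages are present because edges point forward, and (E1) makes the transition legal. Every step and every arrival occurs, so the run is fair. ∎

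An execution is thus a fair run from which only the interleaving of the nodes has been forgotten. The next two subsections prove the following.

**Theorem 5.4.** *For every Dedalus program and every input, the executions are in a trace-preserving bijection with the models. Under this bijection, the $\mathsf{chosen}$-facts describe the arrival function.*

### 5.2 Run to Model

Let $X=(D,\alpha)$ be an execution, and let $\prec$ be the transitive closure of $\Gamma$. The instance $M(X)$ consists of $\mathit{decl}(H)$ and the following facts:

- $R(e,\bar a)$ for each $R(\bar a)\in D(e)$;
- $\mathsf{before}(e,e')$ whenever $e\prec e'$;
- for each message $\mu=(e,y,R(\bar a))$ and each $t$ with $(y,t)\not\prec e$, the fact $\mathsf{cand}_R(e,y,t,\bar a)$, together with $\mathsf{chosen}_R(e,y,t,\bar a)$ if $t=\alpha(\mu)$ and $\mathsf{other}_R(e,y,t,\bar a)$ otherwise;
- for each message edge $(x,s)\to(y,t)$, the facts $\mathsf{hasSender}(y,t,x,s)$ and $\mathsf{hasMax}(y,t,x)$, and also $\mathsf{isSmaller}(y,t,x,s)$ if there is a message edge $(x,s')\to(y,t)$ with $s'>s$.

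By acyclicity, $(y,\alpha(\mu))\not\prec e$. Hence every message has its $\mathsf{chosen}$-fact, and $M(X)$ determines $X$.

**Claim 5.5.** *$M(X)$ is a model.*

*Proof.* Write $M=M(X)$ and $M^*=\mathit{pure}(\mathcal P)^M(\mathit{decl}(H))$.

*Inclusion $M^*\subseteq M$.* We check that $M$ is closed under the reduct. The instances of (1) at step $e$ form a copy of $\mathit{deduc}^{D(e)}$, under which $D(e)$ is closed. Closure under (2) and (6) follows from $S(e)\cup\mathit{in}(e)\subseteq D(e)$. Closure under (3)–(5) and (7)–(12) holds by construction. No instance of (13) applies, because every $\mathsf{hasSender}$-fact comes with its $\mathsf{hasMax}$-fact.

*Inclusion $M\subseteq M^*$.* List the steps by Lemma 3.1. We show by induction along the list that $M^*$ contains the copy of $D(e)$, and the $\mathsf{cand}$- and $\mathsf{chosen}$-facts of the messages sent at $e$.

The facts of $S(e)\cup\mathit{in}(e)$ come from $\mathit{decl}(H)$, or from earlier steps by (2) and (6). By (E1), the copy of $\mathit{deduc}^{D(e)}$ then derives all of $D(e)$. Rule (3) derives the candidates. Rule (4) derives the chosen facts, since their $\mathsf{other}$-facts are absent from $M$.

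Now (5) derives the $\mathsf{other}$-facts and (7)–(9) derive the $\mathsf{before}$-facts. As $M$ has no $\mathsf{rcvInf}$-fact, (10) and (11) derive the $\mathsf{hasSender}$- and $\mathsf{isSmaller}$-facts. Finally, in-degrees are finite, so each $\mathsf{hasMax}$-fact is derived by (12) from the largest sending timestamp. ∎

### 5.3 Model to Run

**Claim 5.6.** *Every model $M$ equals $M(X)$ for some execution $X$.*

*Proof.* By induction on stages, node arguments in $M$ lie in $\mathcal N$ and timestamp arguments lie in $\mathbb N$. Read off $D$ from $\mathit{tr}(M)$. Let $\Gamma$ consist of the local edges and a message edge $e\to e'$ for each fact $\mathsf{chosen}_R(e,e',\bar a)\in M$. Only the positive rules (7)–(9) derive $\mathsf{before}$, so this relation is the transitive closure of $\Gamma$. We use (F1) throughout.

*Causality.* A cycle of $\Gamma$ contains a message edge $e\to e'$, and then $\mathsf{before}(e',e)\in M$. By (3), the corresponding $\mathsf{cand}$-fact is absent. By (4), so is the $\mathsf{chosen}$-fact, a contradiction.

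*Finite messages.* A fact $\mathsf{rcvInf}(y,t)$ requires a fact $\mathsf{hasSender}(y,t,x,s)$, which requires the absence of $\mathsf{rcvInf}(y,t)$. So $M$ has no $\mathsf{rcvInf}$-fact, and $\mathsf{hasSender}$ lists exactly the message edges. By (13), $\mathsf{hasMax}(y,t,x)$ holds whenever some step of $x$ has a message edge to $(y,t)$. By (11) and (12), there is then a last such step. Thus in-degrees are finite.

*Arrival function.* By (3), $\mathsf{cand}_R(e,y,t,\bar a)\in M$ if and only if $(e,y,R(\bar a))$ is a message and $(y,t)$ is not an ancestor of $e$. By Lemma 3.1, every message has a candidate. If none of its candidates were chosen, it would have no $\mathsf{other}$-fact, and (4) would apply. If two were chosen, (5) would block (4) for both. So exactly one is chosen, which defines $\alpha$. Condition (E2) has been shown above.

*Deductive rules.* Let $D'(e)=\mathit{deduc}^{D(e)}(S(e)\cup\mathit{in}(e))$. Since $M$ contains $\mathit{decl}(H)$ and satisfies (1), (2) and (6), we have $D'(e)\subseteq D(e)$. For the converse, use induction on the stage at which $R(e,\bar a)$ enters $M$. If it is an input fact or is derived by (2) or (6), then $R(\bar a)\in S(e)\cup\mathit{in}(e)$. Otherwise it is derived by the copy of $\mathit{deduc}^{D(e)}$ from facts at $e$ of earlier stages. In both cases $R(\bar a)\in D'(e)$. This proves (E1).

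So $X=(D,\alpha)$ is an execution. The descriptions above, with (F1) applied to (5), (11) and (12), show that every relation has the same content in $M$ as in $M(X)$. ∎

Claims 5.5 and 5.6 prove Theorem 5.4.

## 6 Uniqueness

We select one execution for each trace in Section 6.1, and enforce this selection by rules in Section 6.2. Section 6.3 proves the lower bound.

### 6.1 Trace to Execution

In this subsection all input values are natural numbers. Let $T$ be the trace of a fair run, and let $D$ be the corresponding function on steps. The *code* $\ulcorner T\urcorner\subseteq\mathbb N$ consists of the Gödel numbers of the facts in $T\cup\{\mathsf{all}(x)\mid x\in\mathcal N\}$.

**Lemma 6.1.** *One can assign to every such $T$ an arrival function $\alpha_T$ for which $(D,\alpha_T)$ is an execution, so that the relation $\alpha_T(\mu)=t$ is defined from $\ulcorner T\urcorner$ by a single arithmetical formula, computable from $\mathcal P$.*

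The idea is to choose only the deliveries that are used to explain the trace. Each has finitely many possible sources. All other messages are delivered at steps that hold their fact anyway.

#### 6.1.1 Plans

A *type* is a pair $c=(y,f)\in\mathcal N\times F$. Step $e$ *sends* $c$ if $c\in\mathit{out}(D(e))$. A step $(y,t)$ *shows* $c$ if $f\in D(y,t)$. A type is *transient* if only finitely many steps show it.

In a fair run with trace $T$, every message of type $c$ arrives at a step that shows $c$, and finitely many messages arrive at each step. So a transient type is sent only finitely often, and if it is sent at all then there is a last step that shows it. For every transient $c$, draw a *deadline edge* from each step that sends $c$ to the last step that shows $c$. There are finitely many deadline edges, and they depend only on $T$.

A *plan* assigns to each step $e=(y,t)$ a partial function $p_e$ from $F$ to steps, such that:

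- **(P1)** $D(e)\in\mathrm{SM}(\mathit{deduc},S(e)\cup\operatorname{dom}p_e)$;
- **(P2)** each step $p_e(f)$ sends $(y,f)$, and is among the first $t+1$ steps of its own node that do so;
- **(P3)** $p_{(y,t)}(f)\ne p_{(y,t')}(f)$ whenever $t\neq t'$ and both sides are defined;
- **(P4)** the graph $\Gamma_p$ of local edges, deadline edges and *source edges* $p_e(f)\to e$ is acyclic.

By (P2), there are finitely many possibilities for each $p_e$. The graph $\Gamma_p$ has finite in-degrees.

**Claim 6.2.** *A plan exists.*

*Proof.* Take a fair run with trace $T$, and fix a type $c=(y,f)$. In the order of the run, let $r_1,r_2,\dots$ be the steps at which at least one message of type $c$ arrives, and let $s_1,s_2,\dots$ be the steps that send $c$. The steps $r_1,\dots,r_k$ receive at least $k$ different messages of this type, and each step sends at most one. So $s_k$ exists and strictly precedes $r_k$. Put $p_{r_k}(f)=s_k$.

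Then $\operatorname{dom}p_e=\mathit{in}(e)$, which gives (P1). If $r_k=(y,t)$ then $k\le t+1$, which gives (P2). Condition (P3) is clear. Local and source edges point forward in the run. So do deadline edges, since a message arrives after it is sent and no later than the last step showing its type. This gives (P4). ∎

Given a plan $p$, order the steps as $e_0,e_1,\dots$, first by timestamp and then by node. Starting from this order, apply the procedure of Lemma 3.1 to $\Gamma_p$. Define $\alpha_p(e,y,f)=t$ if $p_{(y,t)}(f)=e$; by (P3) there is at most one such $t$. If there is none, let the message arrive at the first step after $e$ in the resulting list that shows $(y,f)$.

**Claim 6.3.** *The function $\alpha_p$ is well defined, and $(D,\alpha_p)$ is an execution.*

*Proof.* Some step after $e$ shows $(y,f)$. For a transient type this follows from the deadline edge, and any other type is shown infinitely often. All message edges point forward in the list, which gives (E2). By construction,
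$$\operatorname{dom}p_e\subseteq\mathit{in}(e)\subseteq D(e).$$
So (E1) follows from (P1) and (F4). ∎

#### 6.1.2 The Least Plan

*Proof of Lemma 6.1.* Call a finite sequence $(p_{e_0},\dots,p_{e_{j-1}})$ *admissible* if its entries satisfy (P1)–(P3) and the finitely many local, deadline and source edges entering $e_0,\dots,e_{j-1}$ form no cycle. The admissible sequences form a finitely branching tree. Since cycles are finite, its infinite branches are exactly the plans.

By König's lemma, a sequence lies on an infinite branch if and only if it has admissible extensions of all greater lengths. Call such a sequence *extendible*. By Claim 6.2, there are extendible sequences of every length. Order their entries by Gödel number. The lexicographically least extendible sequences of successive lengths extend one another, and so form a plan $p^*$. Put $\alpha_T=\alpha_{p^*}$.

It remains to check definability. The input $H$ and the finite set of deadline edges are defined from $\ulcorner T\urcorner$ with number quantifiers. Given these finite objects and an oracle for $\ulcorner T\urcorner$, admissibility is decidable. Hence extendibility is arithmetical, and so is $p^*$.

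Finally, $\alpha_{p^*}$ is computable from these data. The predecessors of a step in $\Gamma_{p^*}$ can be listed, and backward search finds all its ancestors in finite time. So the list of Lemma 3.1 is computable. Whether a message $(e,y,f)$ satisfies $p^*_{(y,t)}(f)=e$ for some $t$ takes one more number quantifier, and we supply this relation as a further oracle. In either case, a terminating search finds the arrival step. ∎

### 6.2 Exact Transformation

We return to arbitrary inputs. Let $V$ be the set of names of $H$. A *numbering* is a bijection $\nu:V\to\{0,\dots,|V|-1\}$. It induces the injective renaming $\hat\nu$ with $\hat\nu(v)=2\nu(v)+1$ for $v\in V$ and $\hat\nu(m)=2m$ for $m\in\mathbb N$. We apply $\hat\nu$ to nodes and data values, and leave timestamps unchanged. Since $\mathcal P$ is constant-free, this gives a bijection between the executions on $H$ and those on $\hat\nu(H)$.

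Order the subsets of $\mathbb N$ lexicographically by their characteristic sequences. A numbering $\nu$ is *minimal* for $T$ if $\ulcorner\hat\nu(T)\urcorner$ is least among the finitely many codes that numberings give to $T$.

#### 6.2.1 Transformation

We add four groups of rules to $\mathit{pure}(\mathcal P)$, all with fresh head relations.

*Domain and arithmetic.* For each edb relation $R$ and each of its argument positions $j$, add $\mathsf{elem}(u_j)\leftarrow R(x,s,\bar u)$. Also add

$$
\begin{aligned}
&\mathsf{elem}(u)\leftarrow\mathsf{all}(u).\qquad \mathsf{elem}(u)\leftarrow\mathsf{time}(u).\qquad \mathsf{name}(u)\leftarrow\mathsf{elem}(u),\neg\mathsf{time}(u).\\
&\mathsf{pos}(t)\leftarrow\mathsf{tsucc}(s,t).\qquad \mathsf{zero}(t)\leftarrow\mathsf{time}(t),\neg\mathsf{pos}(t).\\
&\mathsf{plus}(s,z,s)\leftarrow\mathsf{time}(s),\mathsf{zero}(z).\\
&\mathsf{plus}(s,t',r')\leftarrow\mathsf{plus}(s,t,r),\mathsf{tsucc}(t,t'),\mathsf{tsucc}(r,r').\\
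&\mathsf{mult}(s,z,z)\leftarrow\mathsf{time}(s),\mathsf{zero}(z).\\
&\mathsf{mult}(s,t',r')\leftarrow\mathsf{mult}(s,t,r),\mathsf{tsucc}(t,t'),\mathsf{plus}(r,s,r').
\end{aligned}
$$

*Guess.* The next rules choose an arbitrary relation $\mathsf{num}\subseteq V\times\mathbb N$:

$$
\begin{aligned}
\mathsf{num}(u,t)&\leftarrow\mathsf{name}(u),\mathsf{time}(t),\neg\mathsf{skip}(u,t).\\
\mathsf{skip}(u,t)&\leftarrow\mathsf{name}(u),\mathsf{time}(t),\neg\mathsf{num}(u,t).
\end{aligned}
$$

*Test.* Consider the structure with universe $V\cup\mathbb N$ and the relations introduced so far, and let $T$ be its trace. There is a first-order sentence $\Phi$, depending only on $\mathcal P$, that says:

1. $\mathsf{num}$ is the graph of a numbering $\nu$;
2. $\nu$ is minimal for $T$;
3. the $\mathsf{chosen}$-facts, renamed by $\hat\nu$, describe exactly $\alpha_{\hat\nu(T)}$.

Condition 1 is plainly first-order. Using $\mathsf{num}$, addition and multiplication, we can define $\ulcorner\hat\nu(T)\urcorner$ and the Gödel numbers of the renamed $\mathsf{chosen}$-facts. Condition 2 quantifies over the Gödel numbers of permutations of $\{0,\dots,|V|-1\}$ and compares codes, so it is arithmetical. Condition 3 is expressed by the formula of Lemma 6.1.

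Write $\Phi$ with $\wedge$, $\neg$ and $\exists$. Introduce one relation for each subformula, defined by the corresponding nonrecursive rule with all variables guarded by $\mathsf{elem}$. Equality is provided by $\mathsf{eq}(u,u)\leftarrow\mathsf{elem}(u)$. These rules are stratifiable, and derive a fact $\mathsf{ok}()$ if and only if $\Phi$ holds.

*Constraint.* Finally, add $\mathsf{bad}()\leftarrow\neg\mathsf{ok}(),\neg\mathsf{bad}()$.

The resulting constant-free program is $\mathit{exact}(\mathcal P)$.

#### 6.2.2 Semantics

*Proof of Theorem 5.1.* Apply (F3) to the groups in order. The first and third groups extend a stable model uniquely, by (F2). The second gives one extension for each relation $\mathsf{num}$. The constraint keeps exactly the extensions containing $\mathsf{ok}()$.

By Theorem 5.4, the exact models therefore correspond bijectively to the pairs $(X,\nu)$, with $X$ an execution, that satisfy conditions 1–3. For a given trace $T$ and numbering $\nu$, exactly one execution with trace $T$ satisfies condition 3. So the exact models correspond bijectively to the pairs $(T,\nu)$ in which $T$ is the trace of a fair run and $\nu$ is minimal for $T$. This proves (ii). It also proves (i), because a minimal numbering always exists.

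For (iii), let $M$ and $M'$ correspond to $(T,\nu)$ and $(T,\nu')$. By minimality, the two numberings give the same code. Hence $\pi=\nu'^{-1}\circ\nu$ preserves $T$ and $\mathcal N$. Since $T$ contains the input facts, $\pi$ is a symmetry of $H$. By (F5), $\pi(M)$ is an exact model. Its trace is $T$ and its numbering is $\nu\circ\pi^{-1}=\nu'$, so $\pi(M)=M'$. No other permutation turns $\nu$ into $\nu'$. ∎

### 6.3 Lower Bound

We prove Theorem 5.2. The program $\mathcal P_*$ is

$$A()\mid y\leftarrow\mathsf{hub}(y),\neg\mathsf{sent}().\qquad\qquad \mathsf{sent}()\bullet\leftarrow\mathsf{hub}(y).$$

Let $C$ satisfy (i) and (ii), and let $w\ge1$ bound the number of variables in its rules. Choose a set $L$ of $n$ values, the *leaves*, that avoids $\mathbb N$ and the constants of $C$. Choose another value $h$. The input $H_L$ has network $L\cup\{h\}$, and gives $\mathsf{hub}(h)$ to each leaf and nothing to $h$.

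Every leaf sends exactly one message. Let $T$ be the trace in which $h$ holds $A()$ exactly at timestamps $0,\dots,n-1$. Let $M$ be a stable model of $C$ with $\mathit{tr}(M)=T$, and let $G$ be the group of permutations of $L$ that preserve $M$. All permutations of $L$ preserve $\mathit{decl}(H_L)$ and $T$. So, by (F5), at least $n!/|G|$ stable models have trace $T$. It suffices to show $\log|G|=o(n\log n)$.

Call a nonempty set $Z\subseteq L$ *removable* if, for every $Y\subseteq L$ with $|Y|\le w$, some $g\in G$ fixes $Y\setminus Z$ pointwise and satisfies $g(Y)\cap Z=\emptyset$.

**Claim 6.4.** *No set is removable.*

*Proof.* Suppose $Z$ is removable. Let $M'$ consist of the facts of $M$ with no value in $Z$, and let $I'=\mathit{decl}(H_{L\setminus Z})$. We show $M'=C^{M'}(I')$.

A ground rule that avoids $Z$ contributes to $C^{M'}$ if and only if it contributes to $C^M$. By safety, a ground rule whose positive body lies in $M'$ avoids $Z$. So $M'$ is closed under $C^{M'}$. As $I'\subseteq M'$, we get $C^{M'}(I')\subseteq M'$.

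For the converse, let $M_0\subseteq M_1\subseteq\cdots$ be the stages of $C^M(\mathit{decl}(H_L))$. Each is preserved by $G$. We prove $M_j\cap M'\subseteq C^{M'}(I')$ by induction. For $j=0$ the left side is $I'$. Suppose $f\in M'$ is derived from $M_j$ by a ground rule, and let $Y$ be the set of leaves in that rule, including its negated atoms. Apply the permutation $g$ given by removability. It fixes $f$. The new ground rule avoids $Z$, has its positive body in $M_j\cap M'$, and has no negated atom in $M$. So $f\in C^{M'}(I')$.

Thus $M'$ is a stable model, and by (ii), $\mathit{tr}(M')$ is a trace on $H_{L\setminus Z}$. But $h$ receives $A()$ at $n$ different steps of this trace, while fewer than $n$ messages are sent. ∎

The *support* of a permutation is the set of points it moves.

**Claim 6.5.** *For each $k$ there is a number $b$, depending only on $k$ and $w$, such that every leaf has at most $b$ images under the elements of $G$ with support of size at most $k$.*

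*Proof.* We use the sunflower lemma of Erdős and Rado (1960). For all $k$ and $r$, every sufficiently large family of distinct sets of size at most $k$ contains $r$ sets whose pairwise intersections all equal one set $K$.

Suppose that a leaf $z$ has very many images. Choose elements of $G$ with support of size at most $k$ that move $z$ to pairwise different points. At most $k$ of them share a support, since the support contains the image of $z$. So there is a large sunflower of supports, whose kernel $K$ contains $z$. There are at most $(k+1)^k$ partial maps from $K$ to $K$. Hence we can choose elements $g_1,\dots,g_{2w+2}$, with distinct supports in the sunflower, that induce the same partial map
$$\{(a,g_i(a))\mid a\in K,\ g_i(a)\in K\}.$$
Write the support of $g_i$ as the disjoint union of $K$ and $Q_i$. The sets $Q_i$ are pairwise disjoint. Let $Z$ be the set of points of $K$ outside the domain of the partial map. Since $g_1(z)\ne g_2(z)$, we have $z\in Z$.

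For $1\le i\le w+1$, the element $g_{2i}^{-1}\circ g_{2i-1}$ maps $Z$ into $Q_{2i-1}$, and fixes every point outside $Z\cup Q_{2i-1}\cup Q_{2i}$. A set $Y$ of at most $w$ leaves misses $Q_{2i-1}\cup Q_{2i}$ for some $i$. So $Z$ is removable, contradicting Claim 6.4. ∎

*Proof of Theorem 5.2.* We use Theorem A of Kempe, Pyber and Shalev (2007). If $m$ is the least support size of a nonidentity element in a permutation group on $n$ points, then the group has order at most $n^{10n/m}$ when $m\le\log_2n$, and at most $2^{10n}$ when $m\ge\log_2n$.

Fix $k$. Join two distinct leaves if an element of $G$ with support of size at most $k$ maps one to the other. By Claim 6.5, this undirected graph has degree at most $b$, so it has a proper coloring with $b+1$ colors. The subgroup $G_0$ that preserves each color class has index at most $(b+1)^n$ in $G$. Every nonidentity element of $G_0$ moves more than $k$ points. Therefore
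$$|G|\le(b+1)^n\max\{n^{10n/k},\,2^{10n}\}.$$
It follows that $\limsup_n\log|G|/(n\log n)\le10/k$. Since $k$ was arbitrary, $\log|G|=o(n\log n)$. ∎

## 7 Finite Representation

In this section $n$ is the number of input values. For fixed $\mathcal P$, the number of types is polynomial in $n$.

### 7.1 Periodic Runs

The *word* of a run is $(x_0,J_0)(x_1,J_1)\cdots$, where $x_i$ and $J_i$ are the node and the instance chosen in transition $i$. A fair run is *periodic of size $\ell$* if there are $i_0\ge0$ and $\lambda\ge1$, with $i_0+\lambda\le\ell$, such that:

- $(x_{i+\lambda},J_{i+\lambda})=(x_i,J_i)$ for all $i\ge i_0$;
- if a message sent in transition $i\ge i_0$ is delivered in transition $j$, then the message of the same type sent in transition $i+\lambda$ is delivered in transition $j+\lambda$;
- every message is delivered within $\ell$ transitions.

Such a run is described by a finite table. By Theorem 5.4, the table also describes its model.

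**Theorem 7.1.** *For each Dedalus program $\mathcal P$ there is a polynomial $p$ such that the following holds on every input. If a Büchi automaton with $q$ states accepts the word of some fair run, then it accepts the word of a periodic fair run of size at most $(2q)^{2^{p(n)}}$.*

A *counter system* (a vector addition system with states) is a finite directed graph with some accepting states, whose edges carry vectors in $\{-1,0,1\}^d$. Following an edge adds its vector to $d$ counters, which must stay nonnegative. A *lasso* from a given state and counter values is a legal path $uv$, where $v$ is a nonempty closed path at an accepting state whose total effect is nonnegative in every counter. The next bound is due to Rackoff (1978) and Habermehl (1997). The appendix proves it in the form we need.

**Lasso bound.** *If a counter system with $m$ states and $d\ge1$ counters has a lasso from some configuration, then it has one of length at most $(2m)^{2^{O(d^2)}}$ from that configuration.*

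*Proof of Theorem 7.1.* Consider infinite words of letters $(x,U,J)$ with $x\in\mathcal N$ and $U,J\subseteq F$. Such a letter *reads* the types $(x,f)$ with $f\in U$, and *sends* the types in $\mathit{out}(J)$. Impose four conditions:

- **(W1)** each letter satisfies $J\in\mathrm{SM}(\mathit{deduc},\mathit{st}(x)\cup U)$, with states updated as in Section 5.1;
- **(W2)** every node occurs infinitely often;
- **(W3)** whenever a letter sends a type, a strictly later letter reads it;
- **(W4)** the given automaton accepts the word of pairs $(x,J)$.

These conditions are recognized by a Büchi automaton with $q\cdot2^{n^{O(1)}}$ states. It stores the node states, the state of the given automaton, the last letter, and the set of types that were sent and have not been read since. It cycles through polynomially many recurrence conditions. The condition for a type is that it has just been read or is absent from the stored set.

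Add one counter per type, initially zero. Split each edge into two: the first decrements the types read, and the second increments the types sent. Intermediate states are not accepting.

*Run to lasso.* An accepted fair run gives an infinite accepting path. This path is legal, since each counter is at least the number of buffered messages of its type. By Dickson's lemma, some accepting state is visited twice with no counter smaller at the second visit. So there is a lasso. Take one within the lasso bound, with words $u$ and $v$, and put $\ell=|uv|$. The word $uv^\omega$ satisfies (W1)–(W4).

*Lasso to run.* We must decide which messages are delivered at each reading. Fix a type $c$ that is sent $a$ times and read $b$ times in $v$, so that $a\ge b$. Each reading of $c$ delivers the oldest buffered message of that type, with the following exceptions.

If $b=0$, then $a=0$ by (W3). The last reading of $c$ in $u$, if there is one, delivers all buffered messages of type $c$. By (W3), no message of this type is left undelivered.

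If $b>0$, then in every repetition of $v$ after the first, the first reading of $c$ delivers the $1+a-b$ oldest messages. To see that this is possible, let $z$ be the number buffered after $u$. The first repetition is legal and ends with $z+a-b$ messages. The next repetition thus starts with a surplus of $a-b$, which its first reading removes. From there on its buffer counts equal those of the first repetition, and it again ends with $z+a-b$ messages.

The extra deliveries do not change any set $U$, so we obtain a run with the required word. When $b>0$, at most $2\ell$ messages of type $c$ are ever buffered, and the oldest one leaves in each repetition. So all delays are at most $4\ell^2$, and the run is fair. From the second repetition on, $a$ messages of type $c$ are sent and $a$ are delivered per repetition, at the same positions and in order of age. Hence the run is periodic of size $4\ell^2$. ∎

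### 7.2 Deciding the Output

Following Marczak et al. (2012), the *output* of a fair run is the set of pairs $(x,f)$ such that $f\in D(x,s)$ for all but finitely many $s$. It depends only on the trace, so it is equally a property of models and exact models. A program is *consistent on $H$* if all its fair runs on $H$ have the same output.

**Theorem 7.2.** *Given $\mathcal P$ and $H$, it is decidable (a) whether a given pair is in the output of some fair run, (b) whether it is in the output of every fair run, and (c) whether $\mathcal P$ is consistent on $H$. For fixed $\mathcal P$, these problems are in EXPSPACE. For one fixed program with stratifiable deductive rules, all three are EXPSPACE-complete, even on one-node networks.*

*Proof. Upper bound.* Let $O\subseteq\mathcal N\times F$. A Büchi automaton with polynomially many states checks that the output equals $O$. It guesses a point after which the facts of $O$ are always present at their nodes, and then waits cyclically for each other fact to be absent at its node.

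So some fair run has output $O$ if and only if the counter system above has a lasso. A lasso within the bound can be guessed edge by edge, with counters of exponentially many bits. By Savitch's theorem this test is in EXPSPACE. Trying every $O$ answers (a)–(c). The construction is effective in $\mathcal P$.

*Lower bound.* It is EXPSPACE-hard to decide whether a counter system can reach a given state from its initial state with zero counters, even if every edge increments or decrements a single counter (Lipton 1976). We simulate such a system with the following program:

$$
\begin{aligned}
\mathsf{started}()\bullet&\leftarrow\mathsf{Id}(x).\\
\mathsf{cur}(q)&\leftarrow\mathsf{init}(q),\neg\mathsf{started}().\\
\mathsf{tok}(c)\mid x&\leftarrow\mathsf{cur}(q),\mathsf{inc}(q,c,q'),\mathsf{Id}(x).\\
\mathsf{cur}(q')\bullet&\leftarrow\mathsf{cur}(q),\mathsf{inc}(q,c,q').\\
\mathsf{cur}(q')\bullet&\leftarrow\mathsf{cur}(q),\mathsf{poll}(q,c,q',q''),\mathsf{tok}(c).\\
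\mathsf{cur}(q'')\bullet&\leftarrow\mathsf{cur}(q),\mathsf{poll}(q,c,q',q''),\neg\mathsf{tok}(c).\\
\mathsf{done}()\bullet&\leftarrow\mathsf{cur}(q),\mathsf{goal}(q).\\
\mathsf{done}()\bullet&\leftarrow\mathsf{done}().\\
\mathsf{failed}()&\leftarrow\mathsf{Id}(x),\neg\mathsf{done}().
\end{aligned}
$$

The input stores the only node in $\mathsf{Id}$, and gives each label $q$ at most one $\mathsf{inc}$- or $\mathsf{poll}$-instruction. The goal label and a label $\mathit{dead}$ have none. The counter system is encoded as follows.

- An increment becomes an $\mathsf{inc}$-instruction.
- A decrement of $c$ becomes $\mathsf{poll}(q,c,q',\mathit{dead})$.
- A choice between $q'$ and $q''$ becomes $\mathsf{inc}(q,\mathit{coin},r)$ and $\mathsf{poll}(r,\mathit{coin},q',q'')$, with an extra counter $\mathit{coin}$ and a fresh label $r$. Larger choices are chained.

The initial label chooses between $\mathit{dead}$ and the initial state of the system. By inserting instructions $\mathsf{poll}(r,\mathit{coin},q',q')$, we ensure that no instruction leads to its own label and that every increment is followed by a poll.

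In any run, the successful polls of $c$ consume distinct earlier messages. So a run that reaches the goal follows a legal path of the counter system. Conversely, a legal path to the goal can be followed by delivering tokens exactly when they are needed, and delivering the rest afterwards. Hence some fair run outputs $\mathsf{done}()$ if and only if the goal is reachable. Every fair run outputs $\mathsf{failed}()$ if and only if it is not. This proves hardness of (a) and (b).

No $\mathsf{cur}$-fact is in any output, because no label is current at two consecutive steps. No $\mathsf{tok}$-fact is either, because tokens are sent in at most every second step. The initial choice always permits a run that outputs $\mathsf{failed}()$. So the program is consistent on the input if and only if the goal is unreachable. ∎

**Remark 7.3.** The size in Theorem 7.1 must be doubly exponential. Suppose that for every $\varepsilon>0$ and all large $n$, the program above could derive $\mathsf{done}()$ within $2^{2^{n^\varepsilon}}$ transitions whenever it can derive it at all. Guessing these transitions with binary counters would solve an EXPSPACE-hard problem in space $2^{O(n^\varepsilon)}$ for every $\varepsilon$. This contradicts the space hierarchy theorem.

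**Remark 7.4.** The question of Ameloot et al. assumes stratifiable deductive rules and promises consistency. Under these assumptions, polynomial space suffices for fixed $\mathcal P$. Activate the nodes cyclically and always deliver the whole buffer. This run is fair. Its continuation is determined by the next node, the node states and the sets of buffered facts, which take polynomial space. One can therefore find its cycle and read off the output.

## 8 Discussion

The correspondence between stable models and fair runs of Dedalus programs needs no stratification. It can be refined to one model per trace up to symmetry, and no translation can dispense with the symmetries. All possible outputs are already produced by finitely representable models.

The rules that select a unique model evaluate a formula of arithmetic, and are not intended as an implementation. It would be useful to find classes of programs for which a short, direct set of rules suffices. Also, Theorems 5.1 and 5.2 determine the optimal worst-case number of models per trace only up to a factor $(n!)^{o(1)}$. We leave this factor open.

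Sections 6.1 and 7.1 both rely on the fact that a node cannot observe extra copies of a fact it already holds. These proofs do not apply to languages in which a node can count the copies it receives.

## Appendix A. Short Lassos: Proof Details

We prove the lasso bound by Rackoff's induction. We use the following result of Papadimitriou (1981). If $d$ linear equations in $N$ unknowns, with integer coefficients and right-hand sides of absolute value at most $a$, have a solution in $\mathbb N^N$, then they have one with entries at most $N(da)^{2d+1}$.

Allow counters to take integer values. For a set $K$ of counters, a *$K$-lasso* is defined like a lasso, except that only the counters in $K$ must stay nonnegative. The effect of its closed path must still be nonnegative in all counters.

**Claim A.1.** *There is an absolute constant $\gamma\ge2$ with the following property. If a configuration has a $K$-lasso along which the counters in $K$ stay below $r$, then it has a $K$-lasso of length at most $W^{\gamma d}$, where $W=2dmr^d$.*

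*Proof.* View the $K$-lasso $uv$ as a path in the graph whose vertices consist of a state and values below $r$ for the counters in $K$. This graph has fewer than $W$ vertices. Replace $u$ by a simple path with the same endpoints.

In $v$, mark the endpoints and the first visit to each vertex. While a segment between consecutive marks has length at least $W$, cut a simple cycle out of it. What remains is a nonempty path $v_0$ of length at most $W^2$, with the same endpoints and the same vertices as $v$. Any of the removed cycles can thus be reinserted any number of times.

The removed cycles have at most $(2W)^d$ distinct effects, with entries of absolute value below $W$. Consider the condition that the effect of $v_0$, plus a nonnegative integer combination of these effects, is nonnegative. With $d$ slack variables this is a system of $d$ equations, and $v$ shows that it is solvable. So it has a solution with entries $W^{O(d)}$. Reinserting cycles accordingly proves the claim. ∎

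Put $\ell_0=(2dm)^{\gamma d}$ and $\ell_{j+1}=(2dm\,\ell_j^{\,d})^{\gamma d}$. We show that every configuration with a $K$-lasso has one of length at most $\ell_{|K|}$. For $K=\emptyset$, apply Claim A.1 with $r=1$.

Let $|K|=j+1$ and $r=\ell_j$, and take a $K$-lasso $uv$. If the counters in $K$ stay below $r$, apply Claim A.1. Otherwise, consider the first point at which some counter $i\in K$ is at least $r$. By removing cycles, we shorten the path to this point to length at most $W$, without changing its final state or the final values of the counters in $K$.

From that point there is still a $K$-lasso: finish $uv$, and then follow $v$ once more. By induction there is a $(K\setminus\{i\})$-lasso of length at most $\ell_j=r$. Counter $i$ cannot become negative along it, so it is a $K$-lasso. The total length is at most $W+\ell_j\le\ell_{j+1}$.

Finally, the recurrence gives $\log\ell_d\le2^{O(d^2)}\log(2m)$, which is the lasso bound. ∎
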